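\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Does mean-field diffusion-limited aggregation grow clusters of dimension $d-1$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean-field equations of Witten and Sander for diffusion-limited aggregation,
$$
\begin{cases}
\rho_t=u(\rho+\Delta\rho),& x\in\R^d,\\
0=\Delta u-u(\rho+\Delta \rho),& x\in\R^d,
\end{cases}
$$
where $d\ge2$, $\rho$ is the density of the cluster and $u$ is that of the random walkers. In 1984, Ball, Nauenberg and Witten predicted that $\rho$ falls off like $1/|x|$, so that the cluster has dimension $d-1$. We prove that this dimension is correct. For compactly supported seeds with $\rho_0+\Delta\rho_0\ge0$, without any symmetry, global solutions exist and satisfy
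$$
C^{-1}\min\{r,t\}^{d-1}\le\int_{|x|<r}\rho(t,x)\,dx\le C\min\{r,t\}^{d-1}\quad\forall\, r,t\ge C.
$$
For radial solutions we also find the constants. The cluster spreads at a speed $c_d$ that does not depend on the seed and is the critical parameter of an explicit first order ODE. The density left behind is asymptotic to $1/(c_d|x|)$ in the sense of averages over shells.
\end{abstract}

\noindent{\bf Key words.} Diffusion-limited aggregation, mean-field equations, parabolic-elliptic system, mass dimension, spreading speed.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B40, 35K57, 35Q82, 82C24.

\section{Introduction}

The subject of this paper is the parabolic-elliptic system
\begin{equation}\label{WS}
\begin{cases}
\rho_t=u(\rho+\Delta\rho),& t>0,\ x\in\R^d,\\
0=\Delta u-u(\rho+\Delta\rho),& t>0,\ x\in\R^d,
\end{cases}
\end{equation}
with $d\ge2$. Here $\rho$ is the density of a growing cluster and $u$ is the density of random walkers arriving from infinity. The quantity $\rho+\Delta\rho$ is the continuum version of the number of occupied sites next to $x$, the lattice spacing having been scaled out. The first equation says that a walker sticks when it is adjacent to the cluster. The second says that the walkers equilibrate much faster than the cluster grows. We prescribe the supply of walkers by
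\begin{equation}\label{norm}
\int_{\R^2}\Delta u\,dx=2\pi\quad\text{if } d=2,\qquad
\lim_{|x|\to\infty}u=\frac1{d-2}\quad\text{if } d\ge3 .
\end{equation}
Other constants in \eqref{norm} only change the unit of time.

System \eqref{WS} is the quasi-static form of the continuum equations that Witten and Sander proposed along with diffusion-limited aggregation (DLA) \cite{WS1,WS2}. DLA has become the standard model of fractal growth; see \cite{Sa} for a review. Its basic exponent is the dimension $D$ in the relation $\text{mass}\approx\text{radius}^D$. For the particle model $D$ is unknown. Kesten \cite{Ke} proved the bound $D\ge3/2$ in the plane, and \cite{DJ} contains recent results on the geometry of the cluster.

The continuum equations were analyzed by Ball, Nauenberg and Witten \cite{BNW}. From a numerical solution and an analytic approximation they found a cluster density inversely proportional to the radius, and inferred the mean-field value
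\begin{equation}\label{BNW}
D=d-1.
\end{equation}
Later work in physics concentrated on other geometries and on modified growth laws. In a channel the fronts of \eqref{WS} were found to reach infinite speed in finite time, and thresholds or nonlinear sticking rates were introduced to prevent this \cite{BLT,BC,RLT}. Ridgway, Levine and Tu \cite{RLT} computed the linear stability of planar fronts at finite walker density.

As far as we know, \eqref{BNW} has not been proved in any dimension, even for radial solutions, and no global existence theorem for \eqref{WS} is available. Three questions arise. Does the cluster stay finite at finite times when $d\ge2$? Is its dimension $d-1$, also when the seed is not symmetric? What selects the speed of the front and the constant in the law $\rho\sim1/|x|$? We answer the first two for general seeds and the third for radial ones.

\subsection{Statement of the main results}

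Throughout, $B_r=\{|x|<r\}$, $\sigma_d$ is the area of the unit sphere, and
$$
v=\rho+\Delta\rho,\qquad M(t)=\int_{\R^d}\rho(t,x)\,dx .
$$
The seed satisfies the following assumption.

\smallskip
\noindent{\bf (H)} $\rho_0\in C_c^\infty(\R^d)$, $\rho_0\ge0$, $\rho_0\not\equiv0$, and $\rho_0+\Delta\rho_0\ge0$.
\smallskip

The last condition says that the sticking rate is nonnegative. It holds for $\exp(-1/(1-|x/\ell|^2))\mathbf 1_{B_\ell}$ when $\ell$ is large, and for every finite positive combination of translates of such bumps.

By a {\it solution} we mean a pair $(\rho,u)$ on $[0,\infty)\times\R^d$ with these properties. The functions $\rho,u$, their spatial derivatives up to order two, and $\rho_t$ are continuous. Equations \eqref{WS}, \eqref{norm} and $\rho(0,\cdot)=\rho_0$ hold, with $u>0$ and $v\ge0$. Finally, $\rho$ and $u/\log(2+|x|)$ are bounded on $[0,T]\times\R^d$ for each $T$.

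\begin{prop}\label{exist}
Let $d\ge2$ and assume {\bf (H)}. Then a solution exists. If $\rho_0$ is radial, a radial solution exists.
\end{prop}

The theorems below apply to every solution, so we do not need uniqueness. Since $\rho_t\ge0$, the final density $\rho_\infty(x)=\rho(\infty,x)=\lim_{t\to\infty}\rho(t,x)$ is well defined. Our first theorem establishes \eqref{BNW}.

\begin{tm}\label{T1}
Let $d\ge2$, assume {\bf (H)}, and let $(\rho,u)$ be a solution. There is $C>1$ such that the following hold.
\begin{itemize}
\item[(1)] For all $r\ge C$ and $t\in[C,\infty]$,
\begin{equation}\label{T1eq}
C^{-1}\min\{r,t\}^{d-1}\le\int_{B_r}\rho(t,x)\,dx\le C\min\{r,t\}^{d-1}.
\end{equation}
In particular, the mass of $\rho_\infty$ in $B_r$ is comparable to $r^{d-1}$.
\item[(2)] $\rho(t,x)\le Ce^{-|x|/10}$ whenever $|x|\ge C(1+t)$.
\end{itemize}
\end{tm}

\begin{rk}
By (1) and (2), $M(t)$ is comparable to $t^{d-1}$ and the radius of gyration $(M^{-1}\int|x|^2\rho)^{1/2}$ is comparable to $t$ for large $t$. Thus the growing cluster and the final cluster have the same dimension $d-1$.
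\end{rk}

For the sharp result, put
$$
\Gamma(s)=\int_1^s z^{1-d}\,dz\qquad(s>0),
$$
and for $c>0$ consider the initial value problem
\begin{equation}\label{ODE}
f'(p)=c\,\Gamma^{-1}\Big(\frac{f(p)}{1+p^2}\Big),\qquad f(0)=0.
\end{equation}
Here $\Gamma^{-1}(z)=e^z$ if $d=2$, and $\Gamma^{-1}(z)=(1-(d-2)z)^{-1/(d-2)}$, $z<\frac1{d-2}$, if $d\ge3$.

\begin{tm}\label{T2}
Let $d\ge2$. There is a largest $c>0$ for which \eqref{ODE} has a solution on all of $[0,\infty)$; call it $c_d$. Every radial solution with seed satisfying {\bf (H)} has the following properties.
\begin{itemize}
\item[(1)] For each $t\in(0,\infty]$ and $r>0$,
\begin{equation}\label{T2eq}
\lim_{L\to\infty}L^{1-d}\int_{B_{Lr}}\rho(Lt,x)\,dx=\frac{\sigma_d}{(d-1)c_d}\min\{r,c_dt\}^{d-1}.
\end{equation}
In particular $L\rho_\infty(Lx)\to \dfrac1{c_d|x|}$ in the sense of distributions.
\item[(2)] As $t\to\infty$, $\int_{|x|\ge ct}\rho(t,x)\,dx$ tends to $\infty$ if $c<c_d$ and to $0$ if $c>c_d$.
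\item[(3)] As $L\to\infty$, $u(Lt,Lx)\to\Gamma\big(|x|/(c_dt)\big)_+$ in $L^1_{\rm loc}((0,\infty);C_{\rm loc}(\R^d))$.
\end{itemize}
\end{tm}

\begin{rk}
(1) Part (1) is the inverse radius law of \cite{BNW}, with its constant. Part (3) shows that the cluster absorbs walkers like a solid ball, although its density tends to zero in the mean.

(2) The proof gives $2/\pi\le c_2<2$, and $c_d<2/(d-2)$ for $d\ge3$. The number $2/(d-2)$ is the speed that the first equation of \eqref{WS} would produce if $u$ were equal to its value at infinity.
\end{rk}

\subsection{Discussions}

For given $u$, the first equation of \eqref{WS} is a linearized Fisher--KPP equation with a clock that runs at rate $u$. The only saturation comes from screening, which makes $u$ small inside the cluster. The clock almost stops at the front and runs fastest far ahead of it, so the front is driven by the exponentially small tail of $\rho$. This resembles nonlocal pulling in shifting environments \cite{HS,LWY}, except that here the front creates its own environment. The feedback is negative, since a larger cluster lowers $u$. The system therefore has no comparison principle.

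Theorem \ref{T1} rests on the estimate $\int_0^\infty\sup_{B_r}u\,dt\le Cr$. To prove it we first confine the cluster by an exponential barrier. Estimating the elliptic field pointwise and then comparing the parabolic component with an exponential supersolution is a technique used for chemotaxis by Salako, Shen and Xue \cite[Lemmas 2.2 and 2.3]{SSX}. Our barrier has to be steeper, because $u$ is unbounded when $d=2$. We then use Picone's inequality and the subharmonicity of $u$ to show that $\log\rho$ grows at a rate comparable to $u$, whatever the shape of the cluster.

For Theorem \ref{T2} we rescale space and time and follow the characteristics of a Hamilton--Jacobi equation, as in the geometric optics method of Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. The Hamiltonian depends on the unknown front $R(t)$ and vanishes behind it. The main new point is identity \eqref{average}, which represents the present value of $R(t)/t$ as an average of its past values. It takes the place of the comparison principle.

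Two questions remain open. We do not know whether nonradial clusters become round, so that \eqref{T2eq} holds for all seeds. We also do not know whether $|x|\rho_\infty(x)$ converges pointwise. Our results concern \eqref{WS} and not the particle model; in the plane the two have different dimensions, by \cite{Ke}.

Section 2 collects elliptic and parabolic estimates and proves Proposition \ref{exist}. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Preliminary lemmas}

We write $\jp y=(1+|y|^2)^{1/2}$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line and may depend on $d$ and on the solution. For a function $u$ on $\R^d$, let $\bar u(r)$ be its mean over $\partial B_r$, and let
$$
j(r)=r^{d-1}\bar u'(r)=\sigma_d^{-1}\int_{B_r}\Delta u .
$$

\begin{lem}\label{L-mean}
Let $u>0$ be a $C^2$ subharmonic function satisfying \eqref{norm}. There are $C$ and $C_1\ge1$, depending only on $d$, such that for all $r>0$ and $x\in\R^d$,
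\begin{gather}
0\le r\bar u'(r)\le1,\qquad j(r)\le Cr^{d-2}\bar u(2r),\qquad \sup_{B_r}u\le C\bar u(2r),\label{mean1}\\
u(x)\le C_1(1+\bar u(r))\jp{x/r}^{1/2}.\label{mean2}
\end{gather}
If $r\ge1$ and $j(\infty)-j(r)\le\frac12$, then $\bar u(2r)\ge\frac1{4d}$.
\end{lem}

\begin{proof}
The function $j$ is nonnegative and nondecreasing. If $d=2$, then $j(\infty)=1$. If $d\ge3$, integrating $\bar u'$ over $(r,\infty)$ gives
\begin{equation}\label{mean3}
j(r)r^{2-d}\le1-(d-2)\bar u(r)\le j(\infty)r^{2-d}.
\end{equation}
In both cases $j(r)\le r^{d-2}$, which is the first bound in \eqref{mean1}. The second follows by integrating $\bar u'$ over $(r,2r)$, and the third from Poisson's formula. Hence $u(x)\le C(\bar u(r)+\log_+(2|x|/r))$, which implies \eqref{mean2}.

Under the last hypothesis, $\bar u(2r)\ge\frac12\log2$ if $d=2$. If $d\ge3$, then $1-(d-2)\bar u(2r)\le(r^{d-2}+\frac12)(2r)^{2-d}\le\frac34$.
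\end{proof}

The first part of the next lemma is a form of Picone's inequality. The exponential bound in the second part is of a type familiar for Schr\"odinger operators; see \cite{GH}.

\begin{lem}\label{L-ell}
Let $\rho\ge0$ and $u>0$ be $C^2$, with $v=\rho+\Delta\rho\ge0$ and $\Delta u=uv$.
\begin{itemize}
\item[(i)] If $\rho>0$, then for every $\zeta\in C_c^\infty(\R^d)$,
$$
\int\zeta^2u^2\frac v\rho\ge\int u^2(\zeta^2-|\nabla\zeta|^2).
$$
\item[(ii)] Let $D\subset B_r$ be a ball or an annulus, $G_D$ the Dirichlet Green operator of $-\Delta$, and $h$ the harmonic function equal to $u$ on $\partial D$. Then in $D$,
$$
h\ge u\ge h\,e^{-G_D(vh)/h},\qquad G_Dv\le G_D\rho+\sup_{\partial D}\rho\le(1+r^2)\sup_D\rho .
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) For $w=\zeta u$, integration by parts gives
$$
\int w^2\frac{\Delta\rho}\rho=\int\Big(w^2\frac{|\nabla\rho|^2}{\rho^2}-2w\nabla w\cdot\frac{\nabla\rho}\rho\Big)\ge-\int|\nabla w|^2=\int\big(\zeta^2u\Delta u-u^2|\nabla\zeta|^2\big),
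$$
and $\Delta u\ge0$.

(ii) Put $z=G_D(vh)$ and $w=he^{-z/h}$. Then $\Delta w=e^{-z/h}(vh+h|\nabla(z/h)|^2)\ge vw$, and $w=u$ on $\partial D$. The maximum principle gives $w\le u\le h$. The bound on $G_Dv$ holds because $G_D\Delta\rho+\rho$ is the harmonic extension of $\rho|_{\partial D}$.
\end{proof}

Let $\theta(y)=\jp y^{3/2}-\frac32$. This function is convex, $\theta\le0$ on $B_{1/2}$, and $\theta(y)\ge|y|^{3/2}/10$ for $|y|\ge1$.

\begin{lem}\label{L-bar}
Let $X(t)\ge1$ be $C^1$ and suppose that $0<u\le\frac18\dot X\jp{x/X}^{1/2}$. Then $W=\exp(-X\theta(x/X))$ satisfies $W_t\ge0$ and $W_t\ge u(W+\Delta W)$.
\end{lem}

\begin{proof}
With $y=x/X$ we have
$$
\frac{W_t}W=\dot X(y\cdot\nabla\theta-\theta)\ge\tfrac12\dot X\jp y^{3/2},\qquad
\frac{W+\Delta W}W\le1+|\nabla\theta|^2\le4\jp y.\qedhere
$$
\end{proof}

For given $u\le C\log(2+|x|)$, the linear equation $w_t=u(w+\Delta w)$ obeys the comparison principle for bounded functions. Indeed $(e+|x|^2)^{1+Kt}$ is a supersolution for $t\le1/K$ when $K$ is large. So for any solution, under the hypothesis of Lemma \ref{L-bar} and if ${\rm supp}\,\rho_0\subset B_{X(0)/2}$,
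\begin{equation}\label{upper}
\rho(t,x)\le\|\rho_0\|_\infty\exp\big(-X(t)\,\theta(x/X(t))\big).
\end{equation}
On $[0,T]$ the choice $X=X(0)e^{Kt}$ is allowed for large $K$. Thus $\rho$ decays faster than any exponential, locally uniformly in $t$. Also $\rho>0$ for $t>0$, by the strong maximum principle.

Using cutoff functions and $v\ge0$, we see that $v$ has all exponential moments, that $\int v=M$, and that
\begin{equation}\label{test}
\int v\varphi=\int\rho(\varphi+\Delta\varphi),\qquad
\frac d{dt}\int v\varphi=\int v\big(\varphi_t+u(\varphi+\Delta\varphi)\big)
\end{equation}
for smooth $\varphi$ growing at most exponentially together with its derivatives. If $\varphi$ is only Lipschitz and $\Delta\varphi\ge g$ in distributions with $g$ bounded, mollification gives \eqref{test} with $g$ in place of $\Delta\varphi$ and $\ge$ in place of $=$.

\begin{proof}[Proof of Proposition \ref{exist}]
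{\bf Step 1.} {\it The elliptic equation.} Let $\rho\ge\rho_0$ be smooth and decay faster than any exponential, with $v\ge0$. Note that $v\not\equiv0$, since $\int v=\int\rho$. We claim that $\Delta u=vu$ has a unique positive solution $u=\mathcal U[\rho]$ that satisfies \eqref{norm} and grows at most logarithmically, and that
\begin{equation}\label{ulog}
u\le C_0\log(2+|x|),\qquad C_0=C_0(\rho_0).
\end{equation}

If $d\ge3$, solve in $B_n$ with boundary value $1/(d-2)$. The solutions decrease with $n$. By Lemma \ref{L-ell}(ii) their limit satisfies
\begin{equation}\label{ulow}
e^{-G*\rho}\le(d-2)u\le1,
\end{equation}
where $G$ is the Newtonian kernel. Uniqueness follows from the maximum principle.

If $d=2$, choose $x_0$ with $v(x_0)>0$. Solve in $B_n(x_0)$ with a constant boundary value chosen so that $\int_{B_n(x_0)}vu_n=2\pi$. The integral of $u_n$ over a small disc about $x_0$ is bounded. As in Lemma \ref{L-mean}, the circular means about $x_0$ then grow at most like $\log r$, and $u_n\le C\log(2+|x|)$. A subsequence converges to a solution $u$, which satisfies \eqref{norm} by dominated convergence and is therefore positive. Integrating by parts, with Caccioppoli's inequality for the cutoff terms, we get
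$$
2\pi=\int uv=\int\rho(u+\Delta u)\ge\int\rho_0u .
$$
The same argument, with a disc on which $\rho_0>0$, now gives \eqref{ulog}.

For uniqueness, let $w$ be the difference of two solutions, so that $\int vw=0$. The logarithmic potential $P$ of $vw$ then has bounded circular means of $|P|$. By Liouville's theorem $w-P$ is constant. So the subharmonic function $|w|$ has bounded circular means, and in the plane this forces it to be constant. Hence $vw=0$ and $w=0$. The uniqueness argument needs only $\rho\in C^2$.

\smallskip
\noindent{\bf Step 2.} {\it Approximation.} Let $t_k=k\delta$. On $[t_k,t_{k+1})$ put $u^\delta=\mathcal U[\rho^\delta(t_k)]$ and solve $\rho^\delta_t=u^\delta(\rho^\delta+\Delta\rho^\delta)$. We do this first in $B_n$, with initial and lateral data $\rho^\delta(t_k)$. This datum is a stationary subsolution, so the solutions are nondecreasing in $t$ and in $n$. By \eqref{ulog} and Lemma \ref{L-bar} they satisfy \eqref{upper} with $X=X(0)e^{Kt}$, where $K$ does not depend on $n,k,\delta$. Their limit is smooth in $x$ and nondecreasing in $t$. Hence $v^\delta\ge0$, and the construction continues. It preserves radial symmetry.

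\smallskip
\noindent{\bf Step 3.} {\it Compactness.} Fix $T$; the bounds below are uniform in $\delta$ and $t\le T$. By \eqref{upper}, \eqref{test} and \eqref{ulog}, $\int_{|x|>r}\Delta u^\delta\to0$ as $r\to\infty$. Lemma \ref{L-mean}, Lemma \ref{L-ell}(ii) and Harnack's inequality for $h$ then give a positive lower bound for $u^\delta$ on each ball.

Extend $\rho^\delta-\rho_0$ by zero to $t<0$, so that interior estimates hold up to $t=0$. The Krylov--Safonov theorem \cite{KS} bounds $\rho^\delta$ in $C^\alpha_{\rm loc}$ for some $\alpha\in(0,1)$. Testing with a cutoff gives $\int_{B_s(x)}v^\delta\le Cs^{d-2+\alpha}$ locally. The same bound holds for $\Delta u^\delta\ge0$, so $u^\delta(t)$ is bounded in $C^\alpha_{\rm loc}$.

The interior Schauder estimate for $w_t=A\Delta w+g$, $A\ge\kappa$, bounds $\sup_t\|w(t)\|_{C^{2+\alpha}}$ in terms of $\sup|w|$ and the $C^\alpha$ norms of $A$ and $g$ in $x$ alone \cite{Br,Li}. Thus $\rho^\delta(t)$, and then $u^\delta(t)$, are bounded in $C^{2+\alpha}_{\rm loc}$, and $\rho^\delta_t$ is locally bounded. Along a subsequence, $\rho^\delta\to\rho$ in $C([0,T];C^2_{\rm loc})$ for every $T$. Condition \eqref{norm} passes to the limit by the tail bound and \eqref{ulow}. By uniqueness in Step 1, $u^\delta(t_\delta)$ converges in $C^2_{\rm loc}$ whenever $t_\delta\to t$, to a limit $u(t)$ that depends only on $t$. So $u$ is continuous in time with values in $C^2_{\rm loc}$, and $(\rho,u)$ is a solution.
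\end{proof}

\section{Mass dimension}

Fix a solution and define $X$ by
\begin{equation}\label{Xdef}
\dot X=8C_1\big(1+\bar u(t,X)\big),\qquad X(0)=X_0,
\end{equation}
where $X_0\ge1$ is large and ${\rm supp}\,\rho_0\subset B_{X_0/2}$. The function $X$ is global and $X\ge8t$. By \eqref{mean2}, the bound \eqref{upper} holds with this $X$. We complement it with a lower bound on the tail.

\begin{lem}\label{L-tail}
If $X_0$ is large enough, then
\begin{equation}\label{lower}
\rho(t,x)\ge\exp\big(-C|x|^2/X(t)\big)\quad\text{whenever } X(t)\ge4X_0,\ |x|\ge5X(t).
\end{equation}
\end{lem}

\begin{proof}
We first show that $u\ge\kappa\dot X$ for $|x|\ge4X$. By \eqref{mean2}, \eqref{upper} and \eqref{test},
$$
\int_{|x|\ge2X}uv\le C(1+\bar u(t,X))e^{-X/20},
$$
with $C$ independent of $X_0$. If $\bar u(t,X)\le1$ and $X_0$ is large, Lemma \ref{L-mean} gives $\bar u(t,4X)\ge1/(4d)$. So in every case $\bar u(t,r)\ge\kappa(1+\bar u(t,X))$ for $r\ge4X$.

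Let $|x|=r\ge4X$ and apply Lemma \ref{L-ell}(ii) in $D=\{r/2<|y|<2r\}$. Harnack's inequality on $\partial B_r$ gives $h(x)\ge\kappa\bar u(t,r)$. By \eqref{mean1}, $\sup_Dh\le C(\bar u(t,r)+1)\le C\bar u(t,r)$. By \eqref{upper}, $G_Dv\le C$. Hence $u(t,x)\ge\kappa\bar u(t,r)\ge\kappa\dot X$.

Now use $s=X(t)$ as time. Since $v\ge0$, we have $\partial_s\rho\ge\kappa v\ge\kappa\Delta\rho$ for $|x|\ge4s$, with $\kappa$ now fixed. Let $s_1=2X_0$ and $r_1=4s_1+1$, and choose $\ep>0$ with $\rho\ge\ep$ on $B_{r_1+1}$ at $s=s_1$. Given $s_2\ge2s_1$ and $|x|\ge5s_2$, put
$$
e=\frac x{|x|},\qquad V=\frac{|x|-r_1}{s_2-s_1}\in\Big[4,\frac{2|x|}{s_2}\Big].
$$
The unit ball centered at $(r_1+V(s-s_1))e$ stays outside $B_{4s}$. Let $z$ be the position relative to its center, and let $(\lambda_1,\phi_1)$ be the principal Dirichlet eigenpair of $B_1$ with $\phi_1(0)=1$. Then
$$
\ep\,\phi_1(z)\exp\Big(-\frac V{2\kappa}(1+z\cdot e)-\Big(\frac{V^2}{4\kappa}+\kappa\lambda_1\Big)(s-s_1)\Big)
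$$
solves $w_s=\kappa\Delta w$ in the moving ball and lies below $\rho$ on its parabolic boundary. Comparison at $s=s_2$, $z=0$ gives \eqref{lower}.
\end{proof}

The next lemma is the central estimate.

\begin{lem}\label{L-clock}
There are $r_0$ and $C$ such that $\int_0^\infty\bar u(t,r)\,dt\le Cr$ for all $r\ge r_0$.
\end{lem}

\begin{proof}
Let $r_0\ge20X_0$ be large, fix $T$, and set
$$
N=\sup_{r\ge r_0}\frac1r\int_0^T\bar u(t,r)\,dt<\infty .
$$
Since $\rho_t=\Delta u$, \eqref{mean1} gives
\begin{equation}\label{massN}
\int_{B_r}\rho(T)=\int_{B_r}\rho_0+\sigma_d\int_0^Tj(t,r)\,dt\le C(1+N)r^{d-1},\qquad r\ge r_0 .
\end{equation}
For $r\ge r_0$ define $t_r$ by $X(t_r)=r/5$. By \eqref{mean1} and \eqref{Xdef},
\begin{equation}\label{early}
\int_0^{t_r}\bar u(t,r)\,dt\le\int_0^{t_r}\Big(\bar u(t,X)+\log\frac rX\Big)dt\le\int_0^{r}\Big(1+\log\frac rX\Big)dX=2r .
\end{equation}

Let $\mathcal G_r$ be the set of $t\in[0,T]$ such that $\bar u(t,4r)\le16\,\bar u(t,r)$. Choose a radial $\zeta$ supported in $\{r<|x|<2r\}$ with $\int\zeta^2=1$, $\zeta^2\le Cr^{-d}$ and $\int|\nabla\zeta|^2\le Cr^{-2}$. The function $\int\zeta^2\log\rho$ is nondecreasing in time. For $t\in\mathcal G_r$ we have $m:=\sup_{B_{2r}}u\le C\bar u(t,r)$, and Lemma \ref{L-ell}(i) yields
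$$
\frac d{dt}\int\zeta^2\log\rho=\int\zeta^2u\frac v\rho\ge\frac1m\int\zeta^2u^2\frac v\rho\ge\frac{\bar u(t,r)^2}m-\frac{Cm}{r^2}\ge\kappa\,\bar u(t,r),
$$
provided $r_0$ is large. At time $t_r$, $\int\zeta^2\log\rho\ge-Cr$ by \eqref{lower}. At time $T$ it is at most $C+\log(1+N)$, by Jensen's inequality and \eqref{massN}. Together with \eqref{early}, this gives
\begin{equation}\label{good}
\int_{\mathcal G_r}\bar u(t,r)\,dt\le C\big(r+\log(1+N)\big).
\end{equation}

As $\bar u(t,\cdot)$ grows at most logarithmically, for each $t\le T$ there is a least $k\ge0$ with $t\in\mathcal G_{4^kr}$. For that $k$ we have $\bar u(t,r)\le16^{-k}\bar u(t,4^kr)$. So by \eqref{good},
$$
\int_0^T\bar u(t,r)\,dt\le C\sum_{k\ge0}16^{-k}\big(4^kr+\log(1+N)\big).
$$
Thus $N\le C+C\log(1+N)$ with $C$ independent of $T$, and $N$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<\ep<1$ and suppose $\ep X(t)\ge r_0$. For $s\le t$ we have $\bar u(s,X(s))\le\bar u(s,\ep X(t))+\log(1/\ep)$. So \eqref{Xdef} and Lemma \ref{L-clock} give
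$$
X(t)\le X_0+C\big(1+\log(1/\ep)\big)t+C\ep X(t).
$$
Fixing $\ep$ small, we obtain
\begin{equation}\label{Xlin}
8t\le X(t)\le C(1+t).
\end{equation}
Part (2) now follows from \eqref{upper}, which also gives $\int_{|x|\ge X(t)}\rho\le C$. By \eqref{massN} and Lemma \ref{L-clock}, $\int_{B_r}\rho_\infty\le Cr^{d-1}$ for $r\ge r_0$. Hence $M(t)\le C(1+t)^{d-1}$, and the upper bound in \eqref{T1eq} is proved.

Next we show that $M(t)\ge\kappa t^{d-1}$ for large $t$. If $d=2$, then $M(t)=M(0)+2\pi t$. If $d\ge3$, integrate \eqref{mean3} in time and use Lemma \ref{L-clock} to get
$$
t-Cr\le\sigma_d^{-1}r^{2-d}M(t)\qquad(r\ge r_0),
$$
and take $r=t/(2C)$.

Finally let $s=\ep\min\{r,t\}$, with $\ep$ so small that $X(s)\le r$ when $r$ and $t$ are large. Then $\int_{B_r}\rho(t)\ge\int_{B_{X(s)}}\rho(s)\ge M(s)-C$. This is the lower bound in \eqref{T1eq}.
\end{proof}

\section{Spreading speed and density of radial solutions}

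From now on the solution is radial, and we write $u(t,r)$. By \eqref{mean1}, $0\le ru_r\le1$.

Let $\chi(z)$ equal $0$ for $z\le0$, $\sin(z/2)$ on $[0,\pi]$, and $1$ for $z\ge\pi$. For $r>0$ put
$$
Q(t,r)=\int v(t,x)\,\chi(|x|-r)\,dx\le M(t).
$$
Since $\Delta[\chi(|x|-r)]\ge-\frac14\chi(|x|-r)$, \eqref{test} gives
\begin{equation}\label{Q}
Q\ge\frac34\int_{|x|\ge r+\pi}\rho,\qquad
Q_t\ge\frac34\int uv\,\chi(|x|-r)\ge\frac34\,u(t,r)\,Q .
\end{equation}
In particular, by \eqref{lower} and \eqref{Xlin},
\begin{equation}\label{seed}
Q(t,r)\ge\exp\big(-C(t+r^2/t)\big)\quad\text{for all large $t$ and all $r>0$}.
\end{equation}

For large $t$ we locate the front at $\mathcal R(t)=\max\{r:Q(t,r)=1\}$. This function is nondecreasing by \eqref{Q}. By Theorem \ref{T1}, \eqref{test} and \eqref{Q},
$$
0<a:=\liminf_{t\to\infty}\frac{\mathcal R(t)}t\le b:=\limsup_{t\to\infty}\frac{\mathcal R(t)}t<\infty .
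$$
Our goal is $a=b=c_d$.

By Helly's theorem, any sequence tending to infinity has a subsequence $L_n$ such that $R_n(t)=\mathcal R(L_nt)/L_n$ converges for every $t>0$. The limit $R$ is nondecreasing and $at\le R(t)\le bt$. We call it a {\it limit front} and set
$$
u_n(t,r)=u(L_nt,L_nr),\qquad U(t,r)=\Gamma\big(r/R(t)\big)_+ .
$$
Note that $0\le rU_r\le1$ and $U\le(r/(at))^{1/2}$.

\begin{lem}\label{L-conv}
The functions $e_n(t)=\sup_r|u_n(t,r)-U(t,r)|/(1+r)$ tend to $0$ in $L^1_{\rm loc}(0,\infty)$.
\end{lem}

\begin{proof}
Let $j_n=r^{d-1}\partial_ru_n$ and $0<t_1<t_2$. The two inequalities for $Q_t$ in \eqref{Q} give
\begin{gather*}
\int_{t_1}^{t_2}u_n(t,R_n(t_1))\,dt\le\frac{4\log M(L_nt_2)}{3L_n}\to0,\\
\int_0^{t_2}\Big(j_n(t,\infty)-j_n\big(t,R_n(t_2)+\pi/L_n\big)\Big)dt\le CL_n^{1-d}\to0 .
\end{gather*}
Any subsequence has a further subsequence along which both integrands tend to $0$ almost everywhere, for all rational $t_1,t_2$. Fix a time $t$ outside the exceptional set at which $R$ is continuous. Since $0\le r\partial_ru_n\le1$, we find that $u_n(t,\cdot)\to0$ on $[0,R(t)]$. Also $j_n(t,\infty)-j_n(t,r)\to0$ for $r>R(t)$, and so $j_n(t,\infty)$ is bounded. Hence every locally uniform limit of $u_n(t,\cdot)$ is a multiple of $U(t,\cdot)$. The multiple is $1$, by \eqref{norm} if $d=2$ and by \eqref{mean3} if $d\ge3$.

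Thus $e_n(t)\to0$ almost everywhere. On $[t_1,t_2]$ we have $e_n(t)\le u_n(t,R_n(t_1))+C$, so the convergence holds in $L^1$.
\end{proof}

The characteristics of the equation $\phi_t+U(1+\phi_r^2)=0$ solve
\begin{equation}\label{char}
\dot\gamma=2pU,\qquad\dot p=-(1+p^2)\frac\omega\gamma,
\end{equation}
where
$$
U=U(t,\gamma(t)),\qquad\omega=1-(d-2)U=\min\{1,R/\gamma\}^{d-2}\in(0,1].
$$
We use \eqref{char} also where $\gamma\le R$. Solutions are locally Lipschitz and satisfy the equations almost everywhere. The next lemma relates them to \eqref{WS}.

\begin{lem}\label{L-AB}
Let $0<t_0<t_1$. The following hold with $C$ independent of $t_0,t_1,p,\gamma$.
\begin{itemize}
\item[(i)] If $p\ge0$ is bounded and measurable, $\gamma(t_0)>0$ and $\dot\gamma=2pU(t,\gamma)$, then
$$
\int_{t_0}^{t_1}(1-p^2)U\,dt\le C\big(t_0+\gamma(t_0)^2/t_0\big).
$$
\item[(ii)] If $(\gamma,p)$ solves \eqref{char} on $[t_0,t_1]$ with $\gamma>0$ and $p>0$, then
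$$
p(t_1)\big(R(t_1)-\gamma(t_1)\big)\le Ct_0\big(1+p(t_0)^3\big)+\int_{t_0}^{t_1}(1-p^2)U\,dt .
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $p\ge0$ be constant for the moment and let $\ep>0$. Let $z_*$ be the first positive maximum point of $e^{pz}\sin\ep z$. Define $\varphi$ to equal this function on $[0,z_*]$, to vanish for $z\le0$, and to be constant for $z\ge z_*$. It is comparable to $\chi$, and on $(0,z_*)$ it satisfies $\varphi'\ge0$ and $\varphi''=2p\varphi'-(p^2+\ep^2)\varphi$.

Let $y(t)>0$ solve $\dot y=2pm$, where $m=u(t,y(t))$. For $z=|x|-y\in(0,z_*)$ we have $m\le u\le m+z_*/y$. Therefore
$$
u(\varphi+\varphi'')-\dot y\varphi'\ge\big((1-p^2-\ep^2)m-C_{p,\ep}/y\big)\varphi,
$$
and this also holds for $z<0$ and $z>z_*$. Since $\varphi$ is nondecreasing with a convex corner at $0$, we have $\Delta[\varphi(|x|-y)]\ge\varphi''$. So \eqref{test} gives
$$
\frac d{dt}\log\int v\,\varphi(|x|-y)\ge(1-p^2-\ep^2)m-C_{p,\ep}/y .
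$$

Now let $p$ be a step function and solve $\dot\gamma_n=2pu_n(t,\gamma_n)$ with $\gamma_n(t_0)=\gamma(t_0)$. Apply the last inequality on each step to $y(t)=L_n\gamma_n(t/L_n)$. This yields
$$
\log M(L_nt_1)\ge\log Q\big(L_nt_0,L_n\gamma(t_0)\big)+L_n\int_{t_0}^{t_1}(1-p^2-\ep^2)u_n(t,\gamma_n)\,dt-O(1).
$$
By Lemma \ref{L-conv} and Gronwall's inequality, $\gamma_n\to\gamma$ uniformly. Divide by $L_n$, use \eqref{seed}, and let $n\to\infty$ and then $\ep\to0$. A general $p$ is a bounded almost everywhere limit of step functions.

\smallskip
(ii) Write $L=L_n$ and $|x|_n=(|x|^2+L)^{1/2}$, so that $|\nabla|x|_n|\le1$ and $\Delta|x|_n\le dL^{-1/2}$. We have $(\beta+1)|y|-\theta(y)\le C(1+\beta^3)$ for $\beta\ge0$. So \eqref{upper}, \eqref{test} and \eqref{Xlin} give, locally uniformly in $\beta\ge0$ and $t>0$,
\begin{equation}\label{moment}
\int v(Lt,x)e^{\beta|x|_n}dx\le\exp\big(CLt(1+\beta^3)+o(L)\big).
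\end{equation}
Define
$$
I_n(t)=\int v(Lt,x)\exp\big(p(t)(|x|_n-L\gamma(t))\big)dx .
$$
Since $Q(Lt,LR_n(t))=1$,
\begin{equation}\label{Ilow}
I_n(t)\ge\exp\big(Lp(t)(R_n(t)-\gamma(t))\big).
\end{equation}

Let $\nu_{n,t}$ be the distribution of $r=|x|/L$ under the probability measure proportional to the integrand of $I_n(t)$. Jensen's inequality, \eqref{moment} with $\beta=p+1$, and \eqref{Ilow} show that $\int r\,d\nu_{n,t}$ is bounded uniformly in $n$ and $t\in[t_0,t_1]$. Since $p>0$ and $M$ grows polynomially, \eqref{Ilow} also gives
\begin{equation}\label{conc}
\nu_{n,t}\big([0,R(t)-\delta]\big)\to0\qquad\text{for all }\delta>0,\ t\in[t_0,t_1].
\end{equation}
By \eqref{test} and $\dot p\le0$,
\begin{align*}
\frac1L\frac{d}{dt}\log I_n&\le\int\Big((1+p^2+dpL^{-1/2})u_n(t,r)+\dot p\,(r-\gamma)-p\dot\gamma\Big)d\nu_{n,t}\\
&\le(1-p^2)U(t,\gamma)+(1+p^2)\int g\,d\nu_{n,t}+O\big(e_n(t)+L^{-1/2}\big),
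\end{align*}
where $g(r)=U(t,r)-U(t,\gamma)-\omega(r-\gamma)/\gamma$.

We have $g\le0$ for $r\ge R(t)$. This follows from the concavity of $\Gamma$ if $\gamma\ge R$, and from $\Gamma(r/R)\le r/R-1\le r/\gamma-1$ if $\gamma<R$. Also $g$ is continuous and $g\le1$. So by \eqref{conc}, $\limsup_n\int g\,d\nu_{n,t}\le0$ for every $t$. Integrate in time and apply Fatou's lemma and Lemma \ref{L-conv}. Using \eqref{moment} at $t_0$ and \eqref{Ilow} at $t_1$, we obtain (ii).
\end{proof}

A {\it ray} ending at time $t_1$ is a solution of \eqref{char} on $(0,t_1]$ with $\gamma>0$, $\gamma(0+)=0$ and $p(t_1)=0$. Along a ray $p$ is strictly decreasing. We put
$$
q=\frac\gamma p,\qquad S(t)=\int_0^t(1-p^2)U\,ds .
$$
For $t<t_1$,
\begin{equation}\label{qdot}
\dot q=2U+\omega(1+p^{-2})>2U+\omega\ge\min\Big\{1,\frac2{d-2}\Big\}\ge\frac2d,
\end{equation}
where the minimum is read as $1$ when $d=2$.

\begin{lem}\label{L-ray}
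Let $R$ be a limit front and $t_1>0$.
\begin{itemize}
\item[(i)] Every ray ending at $t_1$ satisfies $p\le Ct^{-1/8}$ and $\kappa t\le\gamma\le Ct^{3/4}$, with constants locally uniform in $t_1$. Moreover $p\to\infty$ and $\gamma/t\to\infty$ as $t\to0$.
\item[(ii)] Every such ray satisfies $S(t_1)=0$, $\gamma>R$ on $(0,t_1)$, and $R(t_1-)\le\gamma(t_1)\le R(t_1+)$.
\item[(iii)] There is a ray with $\gamma(t_1)=R(t_1-)$, and there is one with $\gamma(t_1)=R(t_1+)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We allow $\gamma(0+)\ge0$ in the estimates, for use in (iii). By \eqref{qdot}, $\gamma\ge2pt/d$. Choose $P\ge1$ so large that $s=2P/(db)$ satisfies $s^{2-d}\le\Gamma(s)/8$. The set $\{p\ge P\}$ is empty or an initial interval, and on it $\gamma/R\ge s$. There $q\ge2\Gamma(s)t$ and
$$
-\frac{\dot p}p=\frac{\omega(1+p^{-2})}q\le\frac1{8t}.
$$
Hence $p\le P(t_1/t)^{1/8}$ on $(0,t_1]$. Since $\frac d{dt}\sqrt\gamma\le p/\sqrt{at}$, it follows that $\sqrt{\gamma(t)}\le\sqrt{\gamma(0+)}+Ct^{3/8}$. Next,
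\begin{equation}\label{angle}
\int_0^{t_1}\frac\omega\gamma\,dt=\arctan p(0+)\le\frac\pi2 .
\end{equation}
If $\gamma(t)\le at/2$, then $\omega=1$ on $[t/2,t]$, and \eqref{angle} gives $\gamma(t)\ge t/\pi$. So $\gamma\ge\kappa t$.

If $p$ were bounded along a ray, we would have $\gamma\le Ct$ and $\omega\ge\kappa$, contradicting \eqref{angle}. Thus $p\to\infty$, and $\gamma/t\ge2p/d\to\infty$.

\smallskip
(ii) By (i), $(1+p^2)U\le Ct^{-3/8}$ is integrable. Also $t_0p(t_0)^3\to0$ and $\gamma(t_0)^2/t_0\to0$ as $t_0\to0$. Lemma \ref{L-AB}(ii), applied on $[t_0,t]$ with $t_0\to0$ and $t\uparrow t_1$, gives $S(t_1)\ge0$. Lemma \ref{L-AB}(i) gives $\tilde S\le0$ for the corresponding integral along any path $\dot{\tilde\gamma}=2\tilde pU(t,\tilde\gamma)$, with $\tilde p\ge0$ locally bounded, that coincides with the ray near $t=0$. In particular $S(t_1)=0$.

By (i), $\gamma>R$ for small $t$. Let $(0,t_*)$ be the largest subinterval of $(0,t_1)$ of this form on which $\gamma>R$, and suppose $t_*<t_1$. Then $\gamma(t_*)\le R(t_*+)$. By uniqueness for the first equation of \eqref{char}, $\gamma$ is constant and $U=0$ on $(t_*,t_1]$. Hence $S(t_*)=0$, while $p(t_*)>0$.

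Follow the ray until $t_*-\delta$ and then take $\tilde p=0$. Let $J=\int_{t_*-\delta}^{t_*}U\,dt>0$. On this interval $0\le\gamma-\tilde\gamma\le CJ$, so
$$
\tilde S(t_*)=\tilde S(t_*)-S(t_*)\ge p(t_*)^2J-C\delta J>0
$$
for small $\delta$. This is a contradiction. Thus $t_*=t_1$, and $\gamma(t_1)\ge R(t_1-)$. If $\gamma(t_1)>R(t_1+)$, continuing the ray with $\tilde p=0$ for a short time again makes $\tilde S$ positive, which is impossible.

\smallskip
(iii) In terms of $\vartheta=\arctan p$, consider
$$
\dot\gamma=2U\tan(\vartheta_+),\qquad\dot\vartheta=-\omega/\gamma,\qquad\gamma(0)=\ep,\quad\vartheta(0)=\vartheta_0\in[0,\pi/2).
$$
The right side is Lipschitz in $(\gamma,\vartheta)$ with a constant integrable in $t$, locally in $\gamma\ge\ep$ and $\vartheta<\pi/2$, and it grows sublinearly in $\gamma$. So $\vartheta(t_1)$ is a continuous function of $\vartheta_0$. It is negative for $\vartheta_0=0$.

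If $\vartheta_0>0$ and $\vartheta$ vanishes at some $t'\le t_1$, the estimates of (i) give
$$
\tan\vartheta_0\le\ep^{-1}\int_0^{t'}(1+p^2)\,dt\le C/\ep .
$$
Hence $\vartheta(t_1)>0$ for $\vartheta_0$ near $\pi/2$, and some $\vartheta_0$ gives $\vartheta(t_1)=0$. Letting $\ep\to0$, the estimates of (i) and the Arzel\`a--Ascoli theorem produce a ray ending at $t_1$.

The same compactness applies to rays whose end times increase, or decrease, to $t_1$. By (ii) their limits end at $R(t_1-)$ and $R(t_1+)$ respectively.
\end{proof}

We come to the averaging identity.

\begin{lem}\label{L-avg}
Let $c>0$. Along a ray ending at time $1$, the function
$$
E(t)=p\gamma+S-t(1+p^2)\,\Gamma\Big(\frac\gamma{ct}\Big)
$$
satisfies $E(0+)=0$ and
\begin{equation}\label{Edot}
\dot E=k\,\Big[\Gamma\Big(\frac\gamma R\Big)-\Gamma\Big(\frac\gamma{ct}\Big)\Big],\qquad k=(1+p^2)\Big(d-1-\frac{2t}q\Big).
\end{equation}
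Consequently
\begin{equation}\label{average}
\Gamma\Big(\frac{\gamma(1)}c\Big)=\int_0^1k\,\Big[\Gamma\Big(\frac\gamma{ct}\Big)-\Gamma\Big(\frac\gamma R\Big)\Big]dt .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{L-ray}(i) gives $E(0+)=0$, and Lemma \ref{L-ray}(ii) gives $U=\Gamma(\gamma/R)$. Put $U_c=\Gamma(\gamma/(ct))$ and $\omega_c=(\gamma/(ct))^{2-d}=1-(d-2)U_c$. From \eqref{char},
\begin{gather}
\frac d{dt}(p\gamma+S)=(1+p^2)(U-\omega),\label{Lam}\\
\frac d{dt}\big[t(1+p^2)\big]=(1+p^2)\Big(1-\frac{2t\omega}q\Big),\qquad
t\dot U_c=\omega_c\Big(\frac{2tU}q-1\Big).\nonumber
\end{gather}
Therefore
$$
\frac{\dot E}{1+p^2}=(U-U_c)-(\omega-\omega_c)-\frac{2t}q(\omega_cU-\omega U_c).
$$
Since $\omega-\omega_c=-(d-2)(U-U_c)$ and $\omega_cU-\omega U_c=U-U_c$, this is \eqref{Edot}. Finally $E(1)=-\Gamma(\gamma(1)/c)$, because $p(1)=S(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
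Choose $L_n$ with $\mathcal R(L_n)/L_n\to a$. The resulting limit front has $R(1)=a$ and $R\ge at$, so $R(1-)=a$. By Lemma \ref{L-ray}(iii) it has a ray with $\gamma(1)=a$, which we call the {\it slow ray}. In the same way there is a limit front with $R(1+)=b$, and a {\it fast ray} for it with $\gamma(1)=b$.

\smallskip
\noindent{\bf Step 1.} {\it The weight $k$ is positive along rays.} We need $q>2t/(d-1)$. For $d\ge3$ this follows at once from \eqref{qdot}.

Let $d=2$, so that $\omega=1$. Applying \eqref{angle} to the slow ray gives $\pi/2\ge1/a$, that is, $a\ge2/\pi$. Along the fast ray put $z=t/\gamma$ and $z_0=\pi/(2e^2)$. Then
$$
zU\le z\log\frac\pi{2z}\le z+z_0,
$$
and hence
$$
\frac d{dt}\,\frac{z+z_0}{1+p^2}=\frac{1-2pzU+2p(z+z_0)}{\gamma(1+p^2)}\ge\frac1{\gamma(1+p^2)}=\frac{-\dot p}{(1+p^2)^2}.
$$
Integration over $(0,1)$ gives $1/b\ge\pi/4-z_0>1/2$. Thus $b<2$.

Now take any ray and put $y=q/t>0$. Since $R<2t$, we have $p^{-2}=e^{-2U}q^2/R^2>e^{-2U}y^2/4$. Also $2U+\lambda e^{-2U}\ge\lambda$ for $0\le\lambda\le1$. So \eqref{qdot} gives
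\begin{equation}\label{q2}
\dot q>1+\min\{1,y^2/4\}.
\end{equation}
In particular $t\dot y>(1-y/2)^2$ where $y\le2$. If $y(t')<2$ for some $t'$, then $t\dot y\ge(1-y(t')/2)^2$ on $(0,t')$. This would force $y\to-\infty$ as $t\to0$. Hence $y\ge2$, and \eqref{q2} gives $q>2t$.

\smallskip
\noindent{\bf Step 2.} {\it We show that $a=b=c_d$.} Apply \eqref{average} to the slow ray with $c=a$, or to the fast ray with $c=b$. The left side vanishes. The integrand has one sign, because $at\le R\le bt$ and $k>0$. Therefore $R(t)=ct$ almost everywhere in $(0,1)$, and $E\equiv0$ by \eqref{Edot}. This means that
$$
\frac{p\gamma+S}t=(1+p^2)\,\Gamma\Big(\frac\gamma{ct}\Big).
$$
As $t$ decreases from $1$ to $0$, $p$ increases from $0$ to $\infty$. So the left side is a function $f(p)$ on $[0,\infty)$ with $f(0)=0$. By \eqref{Lam} its time derivative is $-(1+p^2)\omega/t=\dot p\,\gamma/t$. Thus $f'=\gamma/t$, and $f$ is a global solution of \eqref{ODE}.

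Suppose that \eqref{ODE} had a global solution $g$ for some $c'>c$. Then $w=g-f>0$ for $p>0$. The function $F=\Gamma^{-1}$ is convex with $F'=F^{d-1}$, so
$$
w'\ge c^{2-d}\,\frac{(f')^{d-1}}{1+p^2}\,w .
$$
Here $f'=pq/t$. We have $q/t\ge2/d$, and if $d=2$ then $q/t\to\infty$ as $t\to0$, because $\dot q\ge2U\to\infty$. In all cases $pw'/w\to\infty$, so $g$ grows faster than any power of $p$. If $d\ge3$, this contradicts $g<(1+p^2)/(d-2)$. If $d=2$, then eventually $g\ge(1+p^2)^2$ and $g'\ge ce^{\sqrt g}$, so $g$ blows up.

Hence $c$ is the largest value for which \eqref{ODE} is globally solvable. Since radial solutions exist by Proposition \ref{exist}, this shows that $c_d$ exists, and that $a=b=c_d$. For $d\ge3$ we note also that $S(1)=0$ gives
$$
c_d=\int_0^12pU\,dt\le\int_0^1(1+p^2)U\,dt=2\int_0^1U\,dt<\frac2{d-2}.
$$
The only limit front is $R(t)=c_dt$, so part (3) follows from Lemma \ref{L-conv}.

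\smallskip
\noindent{\bf Step 3.} {\it Proof of (1).} For $t\in(0,\infty]$ put $\tau_L(t,r)=\int_0^tu(Ls,Lr)\,ds$. We claim that
\begin{equation}\label{tau}
\tau_L(t,r)\to\tau(t,r):=\int_0^t\Gamma\Big(\frac r{c_ds}\Big)_+ds\qquad\text{as }L\to\infty .
\end{equation}
By \eqref{mean1} and Lemma \ref{L-clock}, the times $s\le\delta$ contribute at most $C\delta+\delta\log_+(r/\delta)$ when $\delta L\ge r_0$. So for finite $t$, \eqref{tau} follows from (3).

For $t=\infty$ we may take $r=1$, by scaling. It remains to show that $\int_{2L/c_d}^\infty u(s,L)\,ds=o(L)$. For large $L$ we have $Q(2L/c_d,L)\ge1$, so \eqref{Q} gives
$$
\int_{2L/c_d}^{L^2}u(s,L)\,ds\le\tfrac43\log M(L^2)=O(\log L).
$$
By Theorem \ref{T1} there is $K$ such that $\int_{2L<|x|<KL}\rho(s)\ge L^{d-1}$ for $s\ge L^2$ and large $L$. Applying \eqref{test} to a cutoff at scale $L$, and using the upper bound in \eqref{T1eq}, we get $\int_{L<|x|<2KL}v(s)\ge\frac12L^{d-1}$. Since $u$ is nondecreasing in $r$ and $\rho_t=uv$,
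$$
\tfrac12L^{d-1}\int_{L^2}^\infty u(s,L)\,ds\le\int_{B_{2KL}}\rho_\infty\le CL^{d-1}.
$$
This proves \eqref{tau}.

The functions $\tau_L(t,\cdot)$ are nonnegative and nondecreasing, so \eqref{tau} also holds in distributions. From $\rho_t=\Delta u$,
$$
L^{1-d}\int_{B_{Lr}}\big(\rho(Lt)-\rho_0\big)=\sigma_dr^{d-1}\partial_r\tau_L,
\qquad\text{while}\qquad
r^{d-1}\partial_r\tau=\frac{\min\{r,c_dt\}^{d-1}}{(d-1)c_d}.
$$
Nondecreasing functions that converge in distributions to a continuous function converge pointwise. This gives \eqref{T2eq}.

\smallskip
\noindent{\bf Step 4.} {\it Proof of (2).} The case $c<c_d$ follows from (1). If $c>c_d$, choose $\lambda>1$ and $c'$ with $\lambda c_d<c'<c$. For large $t$ we have $Q(\lambda t,c't)\le1$. By \eqref{Q} and (3),
$$
\frac34\int_{|x|\ge ct}\rho(t,x)\,dx\le Q(t,c't)\le\exp\Big(-\frac34\int_t^{\lambda t}u(s,c't)\,ds\Big)\to0 .\qedhere
$$
\end{proof}

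\end{document}
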